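\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\liu}{\mathfrak{u}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\om}{\omega}
\newcommand{\omt}{\tilde{\omega}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\mup}{\mu_{\liep}}
\newcommand{\mutp}{\tilde{\mu}_{\liep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Exp}{\operatorname{Exp}}
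\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The gradient map up to homeomorphism]{The gradient map up to an orbit preserving homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact group $U$ act in a Hamiltonian way on a compact K\"ahler
manifold and let $G\subset U^\C$ be a compatible subgroup. We prove that
the gradient maps of two cohomologous invariant K\"ahler forms differ by
a bi-Lipschitz homeomorphism which preserves every $G$-orbit and which in
general cannot be chosen differentiable. For arbitrary K\"ahler classes,
and for proper gradient maps on noncompact manifolds, the same holds up
to a sharp error determined by the values at the fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a compact Lie group whose complexification $U^\C$ acts
holomorphically on a complex manifold $Z$, and let $G=K\exp\liep$ be a
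compatible subgroup of $U^\C$. Let $\om$ and $\omt$ be $U$-invariant
K\"ahler forms on $Z$ with momentum maps $\mu$ and $\mut$, and denote by
$\mup,\mutp:Z\to\liep$ the two \emph{gradient maps} (the definitions are
recalled in Section \ref{background}). If $Z$ is compact and
$[\om]=[\omt]$, then $\omt=\om+dd^cf$ for an invariant function $f$, and
$\mut$ can be normalized by $\mut^\xi=\mu^\xi-d^cf(\xi_Z)$. Biliotti,
Ghigi and Heinzner \cite{BGH} proved that in this case
$\mup(Y)=\mutp(Y)$ for every closed $G$-stable subset $Y\subset Z$.

Our first result is that the map itself, and not only these images, is
determined by the class.

\begin{teo}\label{main}
Assume that $Z$ is compact, that $[\om]=[\omt]$ and that $\mut$ is
normalized as above. Then there is a $K$-equivariant bi-Lipschitz
homeomorphism $\Phi$ of $Z$ which maps every $G$-orbit onto itself and
satisfies
\[
\mutp\circ\Phi=\mup .
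\]
\end{teo}

Hence $\mup(Y)=\mutp(Y)$ for every $G$-stable subset $Y$, closed or not.
Moreover one and the same homeomorphism carries
$Y\cap\mup^{-1}(\alpha)$ onto $Y\cap\mutp^{-1}(\alpha)$ for all $Y$ and
all $\alpha\in\liep$. The regularity cannot be improved: for every
noncompact $G$ there is an example in which no such $\Phi$ is
differentiable (Example \ref{nondiff}).

The second result removes the assumption on the classes and replaces
compactness by properness. For $x\in Z$ put
$\liep_x:=\{\beta\in\liep:\beta_Z(x)=0\}$. Fix a maximal abelian subspace
$\lia\subset\liep$, put $A:=\exp\lia$, and write $X^A$ for the set of
$A$-fixed points in $X\subset Z$.

\begin{teo}\label{general}
Let $Z$, $\om$ and $\omt$ be arbitrary, and let $X\subset Z$ be a closed
$G$-stable subset on which $\mup$ and $\mutp$ are proper. For a nonempty
compact convex $K$-invariant set $D\subset\liep$ the following are
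equivalent.
\begin{itemize}
\item[(a)] $\sx\mutp(x)-\mup(x),\beta\xs\le\max_{\alpha\in D}\sx\alpha,\beta\xs$
for all $x\in X$ and $\beta\in\liep_x$.
\item[(b)] There is an isotopy $(\Phi_t)_{t\in[0,1]}$ of $K$-equivariant
locally bi-Lipschitz homeomorphisms of $X$, with $\Phi_0=\mathrm{id}$,
such that for all $x$ and $t$
\[
\Phi_t(x)\in G\cdot x,\qquad \liep_{\Phi_t(x)}=\liep_x,\qquad
\mutp(\Phi_1(x))-\mup(x)\in D .
\]
\end{itemize}
If $X$ is compact, they hold if and only if $D$ contains the finite set
$(\mutp-\mup)(X^A)$.
\end{teo}

Condition (a) holds with $D=\{0\}$ whenever $\omt=\om+d\theta$ for an
invariant $1$-form $\theta$ and $\mut^\xi=\mu^\xi-\theta(\xi_Z)$. So the
theorem of \cite{BGH} extends to proper gradient maps, with no condition
on the growth of $\theta$. When the classes differ we obtain, for every
relatively compact $G$-stable set $Y\neq\emptyset$, the sharp estimate
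\begin{equation}\label{haus}
\dist_H\bigl(\mup(Y),\mutp(Y)\bigr)\le\max_{\overline{Y}^A}|\mutp-\mup|
\end{equation}
for the Hausdorff distance (Corollary \ref{images}). We also characterize
the segments of K\"ahler forms along which all images stay constant
(Corollary \ref{converse}), and we treat sets that are stable only under
an Iwasawa subgroup (Corollary \ref{iwasawa}).

For $G=U^\C$ the independence of the semistable set from the form in its
class goes back to Kirwan \cite{Kirwan} and to Heinzner and Huckleberry
\cite{HH}. For semisimple $G=U^\C$ and projective $Z$, Heinzner and
Migliorini \cite{HM} showed that it suffices for the forms to be
cohomologous on each orbit closure. When $Z$ is compact, the equality of
the images of a single orbit can also be approached by shifting, through
the numerical criteria for polystability \cite{Teleman,BZ,BW}. These
criteria treat one orbit at a time and do not control how the solution of
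$\mutp(gx)=\mup(x)$ varies with $x$. Moser's method \cite{Moser}, on the
other hand, gives a diffeomorphism relating the two momentum maps, but it
does not respect the orbits. We follow Moser's scheme after projecting
his vector field onto the spaces $\liep\cdot x$. The dimension of these
spaces jumps, and the main point is that the projected field is
nevertheless Lipschitz. The results of \cite{BGH} are not used.

\section{Background}\label{background}

Fix an invariant scalar product $\sx\ ,\ \xs$ on $\liu$ and extend it to
$\liu^\C=\liu\oplus i\liu$ so that the sum is orthogonal and $i$ is an
isometry. Then $\ad\beta$ is symmetric for $\beta\in i\liu$. A closed
subgroup $G\subset U^\C$ is \emph{compatible} if $G=K\exp\liep$, where
$K=G\cap U$ and $\liep=\lieg\cap i\liu$. For instance $A$ and the groups
$\exp(\R\beta)$, $\beta\in\liep$, are compatible. We have
$\liep=\Ad(K)\lia$. The vector field induced by $\zeta\in\liu^\C$ is
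denoted by $\zeta_Z$, so that $[\zeta_Z,\zeta'_Z]=-[\zeta,\zeta']_Z$.

A momentum map for $\om$ is an equivariant map $\mu:Z\to\liu^*$ whose
components satisfy $d\mu^\xi=i_{\xi_Z}\om$. For any map $\la:Z\to\liep$
and $\beta\in\liep$ we write $\la^\beta:=\sx\la,\beta\xs$. The gradient
map is defined by $\mup^\beta=\mu^{-i\beta}$, see \cite{HS,HSS}. It is
$K$-equivariant, and $\mup^\beta$ has gradient $\beta_Z$ for the K\"ahler
metric $(\ ,\ )$. In particular $s\mapsto\mup^\beta(\exp(s\beta)x)$ is
nondecreasing, and it is strictly increasing unless $\beta\in\liep_x$.

Let $\nabla$ be the Levi-Civita connection. The operator $\nabla\beta_Z$
is a Hessian, hence symmetric. This gives, for $\xi,\beta\in\liep$ and
$w\in TZ$,
\begin{equation}\label{deriv}
d(\xi_Z,\beta_Z)(w)=2(\nabla_w\xi_Z,\beta_Z)-(w,[\xi,\beta]_Z).
\end{equation}
The field $J\beta_Z=(i\beta)_Z$ is Killing. So the zero set $Z^\beta$ of
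$\beta_Z$ is a closed submanifold with tangent spaces
$\ker\nabla\beta_Z$, and $\mup^\beta$ is locally constant on it. For
$\beta\in\liep_x$ and $\kappa\in\liek$ we have
$0=d\mup^\beta(\kappa_Z(x))=-\sx\kappa,[\mup(x),\beta]\xs$. Thus
\begin{equation}\label{commute}
[\mup(x),\liep_x]=0 .
\end{equation}
In particular on $Z^A$ the map $\mup$ takes values in $\lia$ and is
locally constant.

We need three further known facts.

\medskip\noindent\emph{Kostant's theorem} \cite{Kostant}. The orthogonal
projection of $\alpha\in\liep$ to a maximal abelian subspace lies in the
convex hull of $\Ad(K)\alpha$. So these projections map a convex
$K$-invariant set $D\subset\liep$ into itself. The same is true of the
orthogonal projection $\pi_\beta$ onto the centralizer of
$\beta\in\liep$ in $\liep$, because $\pi_\beta(\alpha)$ is also the
projection of $\alpha$ to a maximal abelian subspace containing $\beta$
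and $\pi_\beta(\alpha)$.

\medskip\noindent\emph{The Kempf-Ness function} (see \cite{Mundet} and
\cite[\S 2.3]{BW}). The space $K\backslash G$ is a Hadamard manifold with
base point $o=K$. Its geodesics are the curves
$s\mapsto K\exp(s\beta)g$, $\beta\in\liep$, and they have speed
$|\beta|$. For each $x\in Z$ there is a smooth function $\psi_x$ on
$K\backslash G$ with $\psi_x(o)=0$ and
\[
\frac{d}{ds}\psi_x(K\exp(s\beta)g)=\mup^\beta(\exp(s\beta)gx).
\]
It is convex, so $\psi_x\ge\psi_x(Kg)-|\mup(gx)|\dist(Kg,\cdot)$ for all
$g\in G$. We will use this in the following form, which is the
moment-weight inequality (compare \cite{GRS}):
\begin{equation}\label{MW}
\psi_x+a\dist(o,\cdot)\ \text{ tends to $+\infty$ at infinity if }\
a>\inf_{G\cdot x}|\mup| .
\end{equation}

\medskip\noindent\emph{Shifting} (see \cite[\S 5]{HSch}). For
$\eta\in\liep$ the orbit $O=\Ad(U)\eta\subset i\liu$ is a compact
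K\"ahler manifold with a holomorphic $U^\C$-action, whose gradient map is
the orthogonal projection to $\liep$. The subset $\Ad(K)\eta$ is
$G$-stable. The isotropy algebra of the point $\eta$ is the sum of the
eigenspaces of $\ad\eta$ with nonnegative eigenvalues. On
$Z\times\Ad(K)\eta\subset Z\times O$ the gradient map of the product is
$(z,\eta')\mapsto\mup(z)+\eta'$.

\medskip
From now on we set
\[
\nu:=\mutp-\mup,\qquad m_t:=\mup+t\nu\quad(0\le t\le1).
\]
Thus $m_t$ is the gradient map of the K\"ahler form $(1-t)\om+t\omt$,
whose metric we denote by $(\ ,\ )_t$, and all the above applies to it.
On compact sets these metrics are uniformly equivalent. Since
$d\nu^\beta=(\beta_Z,\cdot)_1-(\beta_Z,\cdot)_0$, on every compact set
there is a constant $C$ such that
\begin{equation}\label{dnu}
|d\nu^\beta|\le C|\beta_Z|\qquad\text{for all }\beta\in\liep .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{first}

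Compactness of $Z$ is not assumed until the end of this section. The
letters $c$ and $C$ denote positive constants, and $a\asymp b$ means
$cb\le a\le Cb$. We start with the size of $\beta_Z$ on a slice for the
action of $K$. Let $\Exp$ be the exponential map of the metric of $\om$
at a given point $x_0$.

\begin{lemma}\label{slice}
Decompose $\beta\in\liep$ as $\beta'+\beta''$ with
$\beta'\in\liep_{x_0}$ and $\beta''\perp\liep_{x_0}$. There is a ball $B$
around $0$ in $(\liek\cdot x_0)^\perp\subset T_{x_0}Z$ such that
\[
|\beta_Z(\Exp v)|\asymp|\beta''|+|\nabla_v\beta'_Z|
\]
uniformly in $v\in B$ and $\beta\in\liep$.
\end{lemma}

\begin{proof}
A Killing field vanishing at $x_0$ is linear in normal coordinates. So in
these coordinates the value of $J\beta_Z$ at $v$ is
\[
J\nabla_v\beta'_Z+J\beta''_Z(x_0)+O(|v|\,|\beta''|).
\]
Since $[\beta',\beta'']\in\liek$, for $v\perp\liek\cdot x_0$ we have
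\[
(\nabla_v\beta'_Z,\beta''_Z(x_0))=(v,\nabla_{\beta''_Z(x_0)}\beta'_Z)
=(v,[\beta',\beta'']_Z(x_0))=0 .
\]
Hence the first two terms are orthogonal. As
$|\beta''_Z(x_0)|\asymp|\beta''|$, the error term is absorbed when $v$ is
small.
\end{proof}

Apply the lemma to the group $\exp(\R\beta)$. It shows that near a point
of $Z^\beta$ the function $|\beta_Z|$ is comparable with the distance
from $Z^\beta$. By Taylor's formula, for fixed $\beta$ and a smooth
function $h$,
\begin{equation}\label{quadratic}
h=0,\ dh=0\text{ on }Z^\beta\quad\Longrightarrow\quad
|h|\le C|\beta_Z|^2\text{ on compact sets}.
\end{equation}

Call a smooth $K$-equivariant map $\la:Z\to\liep$ \emph{admissible} if on
every compact set there is a constant $C$ such that
\[
|\la^\beta|+|d\la^\beta|\le C|\beta_Z|\qquad\text{for all }\beta\in\liep .
\]
Fix such a map. Let $Q=Q_{t,x}$ be the symmetric positive semidefinite
operator on $\liep$ given by
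\[
\sx Q\xi,\beta\xs=(\xi_Z(x),\beta_Z(x))_t .
\]
Then $Q\xi=dm_t(\xi_Z(x))$ and $\ker Q=\liep_x$. The next lemma is an
analogue of the theorem of Dikin, Stewart and Todd, according to which
the solutions of a weighted least squares problem are bounded
independently of the weights (see \cite{Stewart}).

\begin{lemma}\label{bounded}
For every compact set $L\subset Z$ there is a constant $C$ such that for
all $(t,x)\in[0,1]\times L$ the equation $Q_{t,x}\xi=\la(x)$ has a
solution $\xi\in\liep$ with $|\xi|\le C$.
\end{lemma}

\begin{proof}
We may assume that $L$ is $K$-stable. We first find $\zeta\in\lia$ with
$|\zeta|\le C$ and
\begin{equation}\label{abelian}
\sx Q\zeta,\beta\xs=\la^\beta(x)\qquad\text{for all }\beta\in\lia .
\end{equation}
It is enough to do this for $x$ near a given point $x_0$. Apply Lemma
\ref{slice} to the group $A$. The operators $\nabla\beta'_Z$ on
$T_{x_0}Z$, for $\beta'\in\lia\cap\liep_{x_0}$, are symmetric and
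commute. Diagonalizing them we get finitely many linear forms
$\chi_j\in\lia^*$ and functions $d_j\ge0$ such that
\[
\sx Q_{t,x}\beta,\beta\xs\asymp\sum_j d_j(x)\chi_j(\beta)^2
\]
uniformly in $t$, in $\beta\in\lia$ and in $x$ near $x_0$. Adding terms
with $d_j=0$ we may assume that the $\chi_j$ span $\lia^*$.

Fix $t$ and $x$. Among the bases of $\lia^*$ formed by some of the
$\chi_j$ choose one for which the sum of the corresponding $d_j(x)$ is
maximal. Renumber it as $\chi_1,\dots,\chi_r$ and let
$\beta_1,\dots,\beta_r$ be the dual basis. Only finitely many bases
occur, so the constants below do not depend on this choice. If
$\chi_j(\beta_i)\ne0$, then replacing $\chi_i$ by $\chi_j$ gives a basis,
so $d_j(x)\le d_i(x)$. Put $\Gamma_{ij}:=\sx Q\beta_i,\beta_j\xs$. It
follows that $\Gamma_{ii}\le Cd_i(x)$, and hence
\begin{equation}\label{gram}
\sum_{i,j}\Gamma_{ij}a_ia_j\ge c\sum_i\Gamma_{ii}a_i^2
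\qquad\text{for all }a\in\R^r .
\end{equation}
The function $\la^{\beta_i}$ vanishes with its differential on
$Z^{\beta_i}$, by admissibility. By \eqref{deriv} so do the functions
$(\beta_{j,Z},\beta_{i,Z})_t$, which are affine in $t$. So
\eqref{quadratic} gives
\[
|\la^{\beta_i}(x)|\le C\,\Gamma_{ii},\qquad
|\Gamma_{ij}|\le C\,\Gamma_{ii}.
\]
Let $I:=\{i:\Gamma_{ii}\ne0\}$ and consider the linear system
\[
\sum_{j\in I}\frac{\Gamma_{ij}}{\Gamma_{ii}}\,a_j
=\frac{\la^{\beta_i}(x)}{\Gamma_{ii}},\qquad i\in I .
\]
Its coefficients and its right hand side are bounded. Its matrix is
conjugate to the symmetric matrix with entries
$\Gamma_{ij}/\sqrt{\Gamma_{ii}\Gamma_{jj}}$, so by \eqref{gram} its
determinant is at least $c^{|I|}$. By Cramer's rule the solution is
bounded. The vector $\zeta:=\sum_{j\in I}a_j\beta_j$ satisfies
\eqref{abelian}, since for $\beta=\beta_i$ with $i\notin I$ both sides
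vanish.

From \eqref{abelian} we get $\la^\beta(x)\le C|Q_{t,x}\beta|$ for
$x\in L$ and $\beta\in\lia$. By $K$-equivariance this holds for all
$\beta\in\liep$. The right hand side is the support function of the
compact convex set $\{Q\xi:|\xi|\le C\}$, which therefore contains
$\la(x)$.
\end{proof}

Define $V_t(x):=\xi_Z(x)$, where $\xi$ is any solution of
$Q_{t,x}\xi=\la(x)$. This does not depend on the solution, and $V_t$ is a
$K$-invariant vector field. In general $\xi$ cannot be chosen to depend
continuously on $x$.

\begin{prop}\label{lipschitz}
The field $V_t(x)$ is continuous in $(t,x)$ and locally Lipschitz in $x$,
uniformly in $t$. It is tangent to $Z^\beta$ for every $\beta\in\liep$.
\end{prop}

\begin{proof}
We let $x$ vary in a compact set and use the metric $(\ ,\ )_t$ and its
connection. Constants do not depend on $t$, $x$ or $\eps$. For $\eps>0$
put
\[
\xi_\eps(x):=(Q_{t,x}+\eps)^{-1}\la(x),\qquad
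V_t^\eps(x):=(\xi_\eps(x))_Z(x).
\]
These are smooth in $(t,x)$ and $K$-equivariant. If $\xi_0$ is a solution
given by Lemma \ref{bounded}, then $\xi_\eps=(Q+\eps)^{-1}Q\xi_0$. So
$|\xi_\eps|\le C$ and
\[
|V_t^\eps-V_t|^2=\eps^2\sx Q(Q+\eps)^{-2}\xi_0,\xi_0\xs\le C\eps .
\]
For the first assertion it is thus enough to bound $\nabla V_t^\eps$.

Fix $t,x,\eps$ and put $\xi:=\xi_\eps(x)$. On $\lieg$ consider the scalar
product
\[
q(\zeta,\zeta'):=(\zeta_Z(x),\zeta'_Z(x))_t+\eps\sx\zeta,\zeta'\xs
\]
with norm $\|\cdot\|$. Differentiate the identity
$\sx(Q+\eps)\xi_\eps,\beta\xs=\la^\beta$ in the direction $w\in T_xZ$. By
\eqref{deriv},
\[
q(d\xi_\eps(w),\beta)-(w,[\xi,\beta]_Z)_t
=d\la^\beta(w)-2(\nabla_w\xi_Z,\beta_Z)_t .
\]
Since $\la$ is admissible and $\xi$ is bounded, for all $\beta\in\liep$
we get
\begin{equation}\label{key}
\bigl|q(d\xi_\eps(w),\beta)-(w,[\xi,\beta]_Z)_t\bigr|\le C|w|\,\|\beta\| .
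\end{equation}

To separate the two terms take first $w=\kappa_Z(x)$ with
$\kappa\in\liek$. Then $d\xi_\eps(w)=-[\xi,\kappa]$ by equivariance.
Moreover $\eps|\sx\kappa,[\xi,\beta]\xs|\le C\|\kappa\|\,\|\beta\|$. Hence
\[
\bigl|q([\xi,\kappa],\beta)+q(\kappa,[\xi,\beta])\bigr|
\le C\|\kappa\|\,\|\beta\| .
\]
Let $S:\liep\to\liek$ and $T:\liek\to\liep$ be the restrictions of
$\ad\xi$. Take adjoints and Hilbert-Schmidt norms with respect to the
restrictions of $q$ to $\liek$ and to $\liep$. The last inequality says
that $T+S^*$ is bounded. Now
\[
\|T+S^*\|_{HS}^2=\|T\|_{HS}^2+\|S\|_{HS}^2+2\tr(TS).
\]
The trace of $TS=(\ad\xi)^2|_\liep$ does not depend on $q$, and it is
nonnegative because $\ad\xi$ is symmetric for $\sx\ ,\ \xs$. Therefore
$S$ is bounded, that is,
\begin{equation}\label{bracket}
\|[\xi,\beta]\|\le C\|\beta\|\qquad\text{for all }\beta\in\liep .
\end{equation}
Now \eqref{key} gives $|q(d\xi_\eps(w),\beta)|\le C|w|\,\|\beta\|$ for
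every $w$. Taking $\beta=d\xi_\eps(w)$ we get $\|d\xi_\eps(w)\|\le C|w|$.
So
\[
\nabla_wV_t^\eps=(d\xi_\eps(w))_Z(x)+\nabla_w\xi_Z
\]
has length at most $C|w|$, as required.

Finally let $x\in Z^\beta$. Then
$\nabla_{V_t^\eps(x)}\beta_Z=-[\xi,\beta]_Z(x)$, and by \eqref{bracket}
this vector has length at most $C\sqrt{\eps}\,|\beta|$. Letting
$\eps\to0$ we get $V_t(x)\in\ker\nabla\beta_Z=T_xZ^\beta$.
\end{proof}

So the equation $\dot x=-V_t(x)$ has unique solutions. Its local flow is
continuous, $K$-equivariant and, by Gronwall's inequality, locally
bi-Lipschitz.

\begin{lemma}\label{curves}
A solution $x(t)$ of $\dot x=-V_t(x)$ stays in one $G$-orbit, the space
$\liep_{x(t)}$ is constant, and
\[
\frac{d}{dt}\,m_t(x(t))=(\nu-\la)(x(t)).
\]
\end{lemma}

\begin{proof}
The formula follows from $dm_t(V_t)=\la$. The space $\liep_{x(t)}$ is
constant because solutions are unique and $V_t$ is tangent to the closed
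submanifolds $Z^\beta$. Let $\xi(t)$ be the solution of least norm of
$Q_{t,x(t)}\xi=\la(x(t))$. It is the pointwise limit of $\xi_\eps(x(t))$,
hence measurable, and it is locally bounded by Lemma \ref{bounded}. Fix a
time $s$ and let $g(t)$ be the locally Lipschitz curve in $G$ with
$g(s)=e$ and $\dot g g^{-1}=-\xi(t)$ almost everywhere. Both $x(t)$ and
$g(t)x(s)$ solve $\dot y=-\xi(t)_Z(y)$ almost everywhere. The right hand
side is locally Lipschitz in $y$, locally uniformly in $t$. So the two
curves coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the normalization $\nu^\beta=d^cf(J\beta_Z)$. Together with
\eqref{dnu} this shows that $\nu$ is admissible. Take $\la=\nu$. Since
$Z$ is compact, the flow $\Phi_t$ of $-V_t$ exists for $0\le t\le1$ and
consists of $K$-equivariant bi-Lipschitz homeomorphisms. By Lemma
\ref{curves} it preserves each orbit and $m_t\circ\Phi_t=m_0$. Set
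$\Phi:=\Phi_1$.
\end{proof}

\begin{Example}\label{nondiff}
Let $G$ be any compatible subgroup with $\liep\ne0$ and let $W$ be a
faithful unitary representation of $U$. Define $n:W\to\liep$ by
$n^\beta(v)=\sx\beta v,v\xs_W$. This is a nonzero quadratic map. On
$Z=\PP(\C\oplus W\oplus W)$ take the Fubini-Study forms of the Hermitian
forms $|z|^2+|v|^2+|w|^2$ and $|z|^2+|v|^2+2|w|^2$. In the chart $z=1$
the normalized gradient maps are, up to a common factor,
\[
\mup=\frac{n(v)+n(w)}{1+|v|^2+|w|^2},\qquad
\mutp=\frac{n(v)+2n(w)}{1+|v|^2+2|w|^2}.
\]
Let $\Phi$ be any map with $\Phi(x)\in G\cdot x$ and
$\mutp\circ\Phi=\mup$. It fixes the origin and preserves $W\oplus0$,
$0\oplus W$ and the diagonal. If it were differentiable at the origin,
its differential would be $L\oplus L$ for a real linear map $L$.
Comparing terms of second order gives $n(Lv)+2n(Lw)=n(v)+n(w)$. Then
$n\circ L=n=2\,n\circ L$, which is impossible.
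\end{Example}

\section{Proof of Theorem \ref{general}}

Two things have to be added to the argument of Section \ref{first}. The
map $\nu$ need not be admissible, and the flow might leave every compact
set in finite time. We deal with them in this order.

\begin{lemma}\label{split}
If condition \textup{(a)} holds, there is an admissible map $\la$ such
that $(\nu-\la)(X)\subset D$.
\end{lemma}

\begin{proof}
Let $x_0\in X$. Condition (a) says that the orthogonal projection of
$\nu(x_0)$ to $\liep_{x_0}$ lies in the projection of $D$. So the compact
convex set
\[
F:=\{\alpha\in D:\alpha-\nu(x_0)\perp\liep_{x_0}\}
\]
is not empty. Let $\alpha_0$ be its unique point of least norm. It is
fixed by $K_{x_0}$. For $\beta\in\liep_{x_0}$ the projection $\pi_\beta$
is a polynomial in $(\ad\beta)^2|_\liep$. Hence it preserves
$\liep_{x_0}=\liep\cap\lieg_{x_0}$ and its orthogonal complement. It
fixes $\nu(x_0)$ by \eqref{commute} and it preserves $D$ by Kostant's
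theorem. So $\pi_\beta(F)\subset F$, and by minimality
$\pi_\beta(\alpha_0)=\alpha_0$. Thus $[\alpha_0,\liep_{x_0}]=0$, or
equivalently $[\liek,\alpha_0]\perp\liep_{x_0}$.

Let $B$ be a sufficiently small ball as in Lemma \ref{slice}. On the tube
$\Omega=K\cdot\Exp B\cong K\times^{K_{x_0}}B$ define a smooth equivariant
map
\[
\rho:\Omega\to D,\qquad\rho(k\Exp v):=\Ad(k)\alpha_0 .
\]
We claim that $\nu-\rho$ is admissible on $\Omega$. By equivariance it is
enough to check the estimate at the points $x=\Exp v$. There the image of
$d\rho$ is $[\liek,\alpha_0]$. So by Lemma \ref{slice}
\[
|d\rho^\beta(x)|=|d\rho^{\beta''}(x)|\le C|\beta''|\le C|\beta_Z(x)| ,
\]
while $d\nu^\beta$ is controlled by \eqref{dnu}. Since $\alpha_0\in F$,
\[
(\nu-\rho)^\beta(x)=\sx\nu(x)-\alpha_0,\beta''\xs
+\nu^{\beta'}(x)-\nu^{\beta'}(x_0).
\]
The first term is $O(|\beta''|)$. By \eqref{dnu} and Lemma \ref{slice},
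\[
|\nu^{\beta'}(x)-\nu^{\beta'}(x_0)|
\le C\int_0^1|\beta'_Z(\Exp sv)|\,ds\le C|\nabla_v\beta'_Z| .
\]
One more application of Lemma \ref{slice} proves the claim.

Cover $X$ by such tubes $\Omega_j$, with maps $\rho_j$. Take a
$K$-invariant partition of unity subordinate to the $\Omega_j$ and to
$Z\setminus X$, and let $\varphi_j$ be the function supported in
$\Omega_j$. Admissibility is preserved by multiplication with invariant
smooth functions and by locally finite sums. So
$\la:=\sum\varphi_j(\nu-\rho_j)$ is admissible. On $X$ we have
$\nu-\la=\sum\varphi_j\rho_j\in D$.
\end{proof}

Condition (a) implies that, for $\sigma:=\max_{\alpha\in D}|\alpha|$,
\begin{equation}\label{sigma}
|\nu^\beta(z)|\le\sigma|\beta|\qquad
\text{for all }z\in X,\ \beta\in\liep_z .
\end{equation}
This inequality is symmetric in the two gradient maps.

\begin{lemma}\label{inf}
Let $X$ be a closed $G$-stable set on which $\mup$ is proper and
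\eqref{sigma} holds. Then $\inf_{G\cdot x}|\mup|\le|m_t(x)|+\sigma$ for
all $x\in X$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
Put $\ell:=\inf_{G\cdot x}|\mup|$ and suppose that
$b:=\ell-|m_t(x)|>\sigma$. Then $\psi_x$ has no critical point. For $r>1$
its minimum on the closed ball of radius $r$ around $o$ is therefore
attained at a point $K\exp(r\beta)$ with $|\beta|=1$. There the gradient
is radial and points inwards. So $y:=\exp(r\beta)x$ satisfies
$\mup(y)=-a\beta$ with $a\ge\ell$. By monotonicity along $\exp(s\beta)x$,
\[
-a\ge\mup^\beta(x)\ge-|\mup(x)|,\qquad
-a+t\nu^\beta(y)=m_t^\beta(y)\ge-|m_t(x)| .
\]
Hence $(y,\beta)$ lies in the set
\[
L:=\{(z,\ga)\in X\times\liep:\ |\mup(z)|\le|\mup(x)|,\ |\ga|=1,\
\nu^\ga(z)\ge b\},
\]
which is compact and independent of $r$. By \eqref{sigma} we have
$\ga_Z(z)\ne0$ on $L$. So there is $\delta>0$ such that
$\mup^\ga(\exp(-\ga)z)\le\mup^\ga(z)-\delta$ on $L$. It follows that
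$\mup^\beta(\exp(s\beta)x)$ is at most $-\ell-\delta$ for $s\le r-1$, and
it is negative for $s\le r$. Integrating,
\[
\psi_x(K\exp(r\beta))\le-(\ell+\delta)(r-1).
\]
For $r\to\infty$ this contradicts \eqref{MW}, applied with the constant
$\ell+\delta/2$.
\end{proof}

\begin{prop}\label{proper}
Let $X$ be a closed $G$-stable set on which $\mup$ and $\mutp$ are proper
and \eqref{sigma} holds. Then $(t,x)\mapsto m_t(x)$ is proper on
$[0,1]\times X$.
\end{prop}

\begin{proof}
Suppose that $|m_{t_n}(x_n)|\le R$ for a sequence $x_n\in X$ which leaves
every compact set. Put $R':=R+\sigma+1$. We may assume that
$|\mup(x_n)|>R'$. By Lemma \ref{inf} and \eqref{MW} the function
$\psi_{x_n}+R'\dist(o,\cdot)$ has a minimum. It is not at $o$, where the
gradient of $\psi_{x_n}$ has length greater than $R'$. So it is at a
point $K\exp(-r_n\ga_n)$ with $r_n>0$ and $|\ga_n|=1$. The vanishing of
the gradient there means that
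\[
\mup(y_n)=R'\ga_n,\qquad\text{where }y_n:=\exp(-r_n\ga_n)x_n .
\]
Passing to a subsequence, $y_n\to y\in X$ and $\ga_n\to\ga$. Since $x_n$
diverges, $r_n\to\infty$. By monotonicity
\[
\mup^{\ga_n}(x_n)\ge R'>R\ge m_{t_n}^{\ga_n}(x_n).
\]
As $m_{t_n}$ is a convex combination of $\mup$ and $\mutp$, this forces
$\mutp^{\ga_n}(x_n)\le R$. Hence
$\mutp^{\ga_n}(\exp(s\ga_n)y_n)\le R$ for $s\le r_n$. In the limit
\begin{equation}\label{limit}
\mup(y)=R'\ga,\qquad
\mutp^\ga(\exp(s\ga)y)\le R\quad\text{for all }s\in\R .
\end{equation}

Now shift by $\eta:=-R'\ga$. On $X\times\Ad(K)\eta$ both shifted gradient
maps are proper, and their difference satisfies \eqref{sigma}. The first
of them vanishes at $p:=(y,\eta)$. By Lemma \ref{inf}, with the two forms
exchanged, the norm of the second has infimum at most $\sigma$ on
$G\cdot p$. On the other hand $\exp(s\ga)$ fixes $\eta$. So by
\eqref{limit} the Kempf-Ness function of $p$ for the second map has
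derivative at most $R-R'=-\sigma-1$ along the whole ray $K\exp(s\ga)$.
This contradicts \eqref{MW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Assume (a). Take $\la$ from Lemma \ref{split} and let $V_t$ be the
corresponding vector field. Consider a maximal solution of
$\dot x=-V_t(x)$ that meets $X$ at some time. By Lemma \ref{curves} it
stays in $X$, and the derivative of $m_t(x(t))$ lies in $D$. So
$m_t(x(t))$ is bounded. By Proposition \ref{proper} the solution stays in
a compact set, and hence it is defined on all of $[0,1]$. The flow
therefore restricts to an isotopy $\Phi_t$ of $X$ by $K$-equivariant
locally bi-Lipschitz homeomorphisms. It preserves the orbits and the
spaces $\liep_x$ by Lemma \ref{curves}, and
\[
\mutp(\Phi_1(x))-\mup(x)=\int_0^1(\nu-\la)(\Phi_t(x))\,dt\in D .
\]

Assume (b) and let $\beta\in\liep_x$. The path $\Phi_t(x)$ lies in
$Z^\beta$, so $\mutp^\beta$ is constant along it. Hence
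$\nu^\beta(x)=\sx\mutp(\Phi_1(x))-\mup(x),\beta\xs$, which gives (a).

Let now $X$ be compact. Then $\nu(X^A)$ is a finite subset of $\lia$. If
(a) holds, this set lies in the projection of $D$ to $\lia$, hence in
$D$. Conversely assume $\nu(X^A)\subset D$ and let $x\in X$,
$\beta\in\liep_x$. Using $K$ we may assume $\beta\in\lia$. A nonempty
compact $A$-stable set contains an $A$-fixed point: for $\ga\in\lia$ it
meets $Z^\ga$ at a maximum of $\mup^\ga$, the intersection is again
compact and $A$-stable, and one repeats this over a basis of $\lia$. Let
$p$ be a fixed point in $\overline{A\cdot x}$. This closure is connected
and contained in $Z^\beta$. So $\nu^\beta(x)=\sx\nu(p),\beta\xs$ with
$\nu(p)\in D$, and (a) follows.
\end{proof}

\begin{Example}
Properness of only one of the two maps is not enough. Let $G=\C^*$ act on
$X=Z=\C$, and take the flat form and the Fubini-Study form, with momentum
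maps vanishing at $0$. Then (a) holds with $D=\{0\}$. But one image is a
half-line and the other is bounded, so (b) fails for every $D$.
\end{Example}

\begin{cor}\label{images}
The estimate \eqref{haus} holds for every nonempty relatively compact
$G$-stable set $Y\subset Z$. It is an equality if $\omt=a\om$ and
$\mut=a\mu$ with $a>0$. If $\mup=\mutp$ on $\overline{Y}^A$, then
$\mup(Y)=\mutp(Y)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{general} to $X=\overline{Y}$ and to the closed ball
$D$ around $0$ of radius $\max_{X^A}|\nu|$. Since $\Phi_1(Y)=Y$, the
first and the last assertion follow. For $\mutp=a\mup$ the Hausdorff
distance is at least $|a-1|\sup_Y|\mup|$, and this is at least
$\max_{X^A}|\nu|$.
\end{proof}

\begin{cor}\label{converse}
For a compact $G$-stable set $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $\mup=\mutp$ on $X^A$.
\item[(ii)] $m_t(Y)$ is independent of $t$ for every $G$-stable
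$Y\subset X$.
\item[(iii)] $m_t(Y)$ is independent of $t$ for every closed $G$-stable
$Y\subset X$.
\end{itemize}
\end{cor}

\begin{proof}
By Corollary \ref{images} only the implication from (iii) to (i) needs an
argument. Let $x\in X^A$ and $\beta:=m_t(x)\in\lia$. If $\beta\ne0$, the
Kempf-Ness function of $x$ for $m_t$ has constant derivative $-|\beta|$
along the ray $K\exp(-s\beta/|\beta|)$. So by \eqref{MW} the number
$|m_t(x)|$ is the distance from $0$ to $m_t(\overline{G\cdot x})$. By
(iii), $|\mup(x)+t\nu(x)|$ is then constant in $t$. Hence $\nu(x)=0$.
\end{proof}

In (ii) and (iii) it is not enough to compare $t=0$ with $t=1$. Indeed,
let $G=\mathrm{SL}(2,\C)$ act diagonally on $\PP^1\times\PP^1$. The
exchange of the factors is equivariant and preserves both orbits. So a
product form with factors of different areas and its pull-back have the
same images, although (i) fails at $(0,\infty)$.

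\begin{cor}\label{iwasawa}
In the situation of Theorem \ref{general} assume that \textup{(a)} holds
with $D=\{0\}$. Let $\lia_+\subset\lia$ be a closed Weyl chamber, and let
$N\subset G$ be the connected subgroup whose Lie algebra is the sum of
the negative restricted root spaces. Then
\[
\mup(Y)\cap\lia_+=\mutp(Y)\cap\lia_+
\]
for every $AN$-stable subset $Y\subset X$.
\end{cor}

\begin{proof}
Let $y\in Y$ with $\alpha:=\mup(y)\in\lia_+$, and put $\eta:=-\alpha$.
Theorem \ref{general} applies to $X\times\Ad(K)\eta$ with $D=\{0\}$. The
first shifted gradient map vanishes at $(y,\eta)$, so the second vanishes
at $g\cdot(y,\eta)$ for some $g\in G$. Write $g=kb$ with $k\in K$ and
$b\in AN$. Since $b$ fixes the point $\eta$, we get $\mutp(by)=\alpha$.
The other inclusion follows by symmetry.
\end{proof}

\end{document}
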